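# Dilatation of projective transformations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Born, Bücking and Springborn showed that the dilatation of a non-affine projective transformation of the plane is constant on the circles of a hyperbolic pencil, so that its maximum on a triangle is attained at a vertex. We determine what becomes of both statements in $\mathbb R^n$. Each of them holds if and only if the transformation maps some sphere to a sphere. In general, the contour surfaces are swept out by intersections of confocal quadrics, and the maximum of the linear dilatation on a simplex is attained on an edge. We find the sharp bound for this maximum in terms of the two largest vertex values. It is the same in all dimensions $n\ge3$. We also treat circumsphere preserving maps, and projective maps of spherical and hyperbolic space.

30C65, 51N15, 52C26

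## 1 Overview and motivation

Discrete conformal maps of triangulated surfaces are piecewise projective [2]. This raises the question of how far a projective map is from being conformal. In the plane, the answer is the following.

**1.1 Theorem** ([1, Theorems 3.1 and 3.4, Corollary 3.2]). *Let $f$ be a non-affine projective transformation of the plane. Its dilatation has the circles of a hyperbolic pencil as contour lines, and $f$ maps these circles, and no others, to circles. On a triangle where $f$ preserves orientation, the dilatation is maximal at a vertex.*

The proof in [1] uses the Beltrami coefficient and is confined to the plane. This paper extends the theorem to all dimensions.

In Section 3 we describe the contour surfaces of the linear dilatation $H_f$ in terms of confocal quadrics (Theorem 3.2). The planar statements remain true precisely for those maps that take some sphere to a sphere (Theorem 3.3). This condition is automatic only for $n=2$.

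In Section 4 we consider arbitrary projective maps on a polytope. The inner and outer dilatations are maximal at a vertex, and $H_f$ is maximal on an edge (Theorem 4.1). Our main result, Theorem 4.2, is the sharp bound
$$\max H_f\le\Phi(K_0,K_1),$$
where $K_0\ge K_1$ are the two largest vertex values. The function $\Phi$ is the same for all $n\ge 3$. It satisfies
$$\Phi(K_0,K_1)\le\max\{K_0,(K_0K_1)^{2/3}\},\qquad \Phi(K,K)\sim(4/27)^{2/3}K^{4/3}\quad(K\to\infty).$$
The proof, in Section 5, reduces the problem to one about interlacing polynomials.

Section 6 concerns circumsphere preserving maps of simplices. For $n\ge3$, unlike in the plane, they can be arbitrarily worse than affine maps. In Section 7 we show that the maximum of $H_f$ is attained on an edge for projective maps between any two spaces of constant curvature, unless both are spheres.

Several ingredients are known. That a projective map in dimension two or three carries a confocal family to a confocal family goes back to Smith [9]. For the related role of elliptic coordinates in geodesic equivalence, see [10]. Theorem 3.2 should be regarded as a form of this classical fact.

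The maximum can leave the vertices because the linear dilatation is not rank-one convex, which was discovered by Iwaniec [6]. Gehring and Iwaniec [3] used the polyconvexity of the inner and outer dilatations to bound the linear dilatation of limits of quasiconformal maps. Applied to our problem, their argument gives a bound of order $K_0^{2-2/n}$, whereas the true exponent here is $4/3$. Hashemi and Martin [4] constructed rank-one segments on which the linear dilatation exceeds its end values by factors approaching $\sqrt2$, and conjectured this to be optimal. Our extremal segments, like theirs, end at matrices with a repeated singular value, but the factor is unbounded. Interlacing inequalities were used in the study of rank-one convexity by Šilhavý [8].

## 2 Dilatations and rank-one perturbations

This section fixes notation and collects standard facts. Let $A$ be an invertible real $n\times n$ matrix, $n\ge2$, with singular values $\sigma_1\ge\dots\ge\sigma_n$. Put
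$$H(A)=\frac{\sigma_1}{\sigma_n},\qquad D_k(A)=\frac{\sigma_1\cdots\sigma_k}{|\det A|^{k/n}}\quad(1\le k\le n-1).$$
Then $H$ is the *linear dilatation*, and $D_1^n$ and $D_{n-1}^n$ are the *outer* and *inner dilatations*. All three agree for $n=2$. We have
$$H=D_1D_{n-1},\qquad H(A^{-1})=H(A),\qquad D_k(A^{-1})=D_{n-k}(A).$$
For a map $f$, we write $H_f(p)=H(df_p)$.

We will use three facts from linear algebra; see, for example, [5].

* The eigenvalues of $A$ have moduli in $[\sigma_n,\sigma_1]$. If $A$ is symmetric, these moduli are the singular values.
* For $Z=\operatorname{diag}(z_1,\dots,z_n)$ and $a,c\in\mathbb R^n$,
$$\det(zI-Z-ac^T)=\prod_i(z-z_i)\cdot\Big(1-\sum_i\frac{a_ic_i}{z-z_i}\Big).\tag{1}$$
* For symmetric $Z$, the ordered eigenvalues of $Z+\theta uu^T$ are continuous and nondecreasing in $\theta$. Their values $\alpha_i$ at $\theta=0$ and $\beta_i$ at $\theta=1$ *interlace*: $\alpha_1\le\beta_1\le\alpha_2\le\dots\le\alpha_n\le\beta_n$.

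**2.1 Remark** (on terminology). A *sphere* in $\mathbb R^n$ has dimension $n-1$ and positive radius. *Polytopes*, including simplices, are compact and convex and have at least two vertices. They are always assumed to miss the *vanishing hyperplane* of $f$, that is, the preimage of the hyperplane at infinity. A *contour surface* is a nonempty level set of $H_f$ on one side of the vanishing hyperplane.

## 3 Contour surfaces, and spheres mapped to spheres

Affine maps have constant dilatations, so in this section $f$ is a non-affine projective transformation. We write points as $p=(x,t)\in\mathbb R^{n-1}\times\mathbb R$.

**3.1 Lemma.** *Up to similarities of the domain and the target,*
$$f(x,t)=\frac1t\,(B^{-1}x,\,1),\qquad B=\operatorname{diag}(b_1,\dots,b_{n-1}),\quad b_1\ge\dots\ge b_{n-1}>0.\tag{2}$$
*One may also arrange $b_{n-1}=1$.*

*Proof.* Make $t=0$ the vanishing hyperplane. Then $f=a+(Cx+c)/t$, where the square matrix $(C\,|\,c)$ is invertible. A translation of $x$ makes $c$ orthogonal to the range of $C$. A similarity of the target gives $a=0$ and $c=e_n$. The singular value decomposition of $C$ now gives (2). Replacing $f(p)$ by $rf(rp)$ replaces $B$ by $B/r$. ∎

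Assume (2), put $L=b_1/b_{n-1}$, and consider the confocal quadrics
$$Q_\lambda:\quad\sum_j\frac{x_j^2}{\lambda-b_j^2}+\frac{t^2}{\lambda}=1.\tag{3}$$
The *elliptic coordinates* $\lambda_1\ge\dots\ge\lambda_n$ of $p$ are the roots of the polynomial
$$\chi_p(\lambda)=\lambda\prod_j(\lambda-b_j^2)\cdot\Big(1-\sum_j\frac{x_j^2}{\lambda-b_j^2}-\frac{t^2}{\lambda}\Big).$$
The inverse $f^{-1}$ is given by (2) with $b_j$ replaced by $1/b_j$. We denote its quadrics by $\tilde Q_\lambda$.

**3.2 Theorem.**

(i) *The singular values of $df_p$ are $1/(|t|\sqrt{\lambda_i})$. Thus $H_f=\sqrt{\lambda_1/\lambda_n}$. On each side of the vanishing hyperplane, the minimum of $H_f$ is $L$.*

(ii) *Where $x_1x_{n-1}\ne0$, the set $\{H_f=K\}$ is the union of the intersections*
$$Q_{K^2\lambda}\cap Q_\lambda,\qquad b_1^2/K^2<\lambda<b_{n-1}^2,$$
*of ellipsoids with two-sheeted hyperboloids.*

(iii) *The map $f$ takes $Q_\lambda$ to $\tilde Q_{1/\lambda}$, and it takes its contour surfaces to those of $f^{-1}$.*

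*Proof.* Differentiating (2) gives
$$df_p=\frac1t\operatorname{diag}(1,\dots,1,-1)\,M(p)^{-1},\qquad M(p)=\begin{pmatrix}B&x\\0&t\end{pmatrix}.\tag{4}$$
By (1), the matrix $M(p)M(p)^T=\operatorname{diag}(B^2,0)+pp^T$ has characteristic polynomial $\chi_p$. This gives the singular values. By interlacing,
$$\lambda_1\ge b_1^2\ge\lambda_2\ge\dots\ge b_{n-1}^2\ge\lambda_n>0.$$
Hence $H_f\ge L$, with equality at $(0,\pm b_1)$. This proves (i).

If $x_1x_{n-1}t\ne0$, the left side of (3) decreases strictly from $+\infty$ to $0$ on $(b_1^2,\infty)$, and from $+\infty$ to $-\infty$ on $(0,b_{n-1}^2)$. So (3) has exactly one solution in each interval. These solutions are $\lambda_1$ and $\lambda_n$, which proves (ii).

For $(y,s)=f(x,t)$, substitution gives
$$\sum_j\frac{y_j^2}{\lambda^{-1}-b_j^{-2}}+\lambda s^2-1=-\frac{\lambda}{t^2}\Big(\sum_j\frac{x_j^2}{\lambda-b_j^2}+\frac{t^2}{\lambda}-1\Big).$$
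Together with $H_{f^{-1}}\circ f=H_f$, this proves (iii). ∎

For which maps does the planar picture survive? The next theorem gives the answer. It contains Theorem 1.1, because $L=1$ whenever $n=2$.

**3.3 Theorem.** *The following conditions are equivalent.*

(i) *$L=1$, that is, $df$ is a similarity at some point.*

(ii) *The map $f$ takes some sphere onto a sphere.*

(iii) *Some contour surface is a sphere.*

(iv) *On every simplex, $H_f$ attains its maximum at a vertex.*

*If they hold, the contour surfaces form a hyperbolic pencil of spheres, including its two limit points. The spheres of this pencil are exactly those that are mapped to spheres.*

*Proof.* Normalize $b_{n-1}=1$, so that $b_1=L$.

Suppose $L=1$. Then
$$\chi_p(\lambda)=(\lambda-1)^{n-2}\big(\lambda^2-(1+|p|^2)\lambda+t^2\big).$$
The quadratic factor is nonpositive at $\lambda=1$, so its roots are $\lambda_1$ and $\lambda_n$. Therefore
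$$H_f+\frac1{H_f}=\frac{1+|p|^2}{|t|}.\tag{5}$$
The contour surfaces thus form the hyperbolic pencil with limit points $\pm e_n$. The sublevel sets in each half-space are balls, which gives (iv). The preimage of a sphere $|y|^2+s^2+\langle a,y\rangle+cs+d=0$ is the quadric
$$|x|^2+1+t\langle a,x\rangle+ct+dt^2=0.$$
This is a sphere exactly when $a=0$ and $d=1$, and the spheres so obtained are those of the pencil. This proves (ii), (iii) and the final assertions.

Now suppose $L>1$, so that $n\ge3$. We show that (ii), (iii) and (iv) all fail.

*Condition (ii).* A sphere that is mapped onto a sphere misses $t=0$. On the hyperplane $t=\text{const}$ through its center, $f$ is affine with linear part $B^{-1}/t$. So the equator is mapped to an ellipsoid that is not round. This cannot be a hyperplane section of a sphere.

*Condition (iii).* By symmetry, assume $t>0$. On the axis $x=0$, the roots of $\chi_p$ are $t^2$ and the $b_j^2$. So the contour surface $H_f=L$ contains the segment $x=0$, $1\le t\le L$.

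For $K>L$, consider the points $(x_1,0,\dots,0,t)$ near $(0,K)$. The roots are $b_2^2,\dots,b_{n-1}^2=1$, together with one root near $K^2$ and one near $L^2$. Hence $\lambda_n=1$, and $H_f=K$ is locally equivalent to
$$\frac{x_1^2}{K^2-L^2}+\frac{t^2}{K^2}=1.$$
A sphere contains neither a segment nor an arc of a non-circular ellipse.

*Condition (iv).* Consider the segment
$$x_1=\varepsilon(L-t),\qquad x_{n-1}=\varepsilon(t-1),\qquad 1<t<L,$$
with all other $x_j$ zero. There $\chi_p$ has the roots $b_2^2,\dots,b_{n-2}^2$. The remaining cubic factor depends polynomially on $\varepsilon^2$, and for $\varepsilon=0$ it has the simple roots $L^2,t^2,1$. For fixed $t$, equation (3) gives
$$\lambda_1=L^2+\frac{L^2x_1^2}{L^2-t^2}+O(\varepsilon^4),\qquad \lambda_n=1-\frac{x_{n-1}^2}{t^2-1}+O(\varepsilon^4).$$
Hence
$$\frac{H_f^2}{L^2}=1+\varepsilon^2\varphi(t)+O(\varepsilon^4),\qquad\varphi(t)=\frac{L-t}{L+t}+\frac{t-1}{t+1}.$$
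Since $2(L+1)>(\sqrt L+1)^2$,
$$\varphi(\sqrt L)=2\,\frac{\sqrt L-1}{\sqrt L+1}>\frac{L-1}{L+1}=\varphi(1)=\varphi(L).$$
Choose $t_0$ near $1$ and $t_1$ near $L$, and then $\varepsilon$ small. On the resulting closed segment, $H_f$ is larger at $t=\sqrt L$ than at both ends. Adding $n-1$ vertices close to one end gives a simplex that violates (iv). ∎

## 4 The maximal dilatation on a polytope

By Theorem 3.3, it is in general not enough to inspect the vertices. It is, however, always enough to inspect the edges.

**4.1 Theorem.** *Let $f$ be projective, let $T$ be a polytope, and let $F$ be a continuous function of $m$ of the quantities $D_k(df)$ that is nondecreasing in each of them. Then $F$ attains its maximum over $T$ on a face of dimension at most $m-1$. In particular, the outer and inner dilatations are maximal at a vertex, and the linear dilatation is maximal on an edge.*

*Proof.* We may assume (2), with $t>0$ on $T$. Put $j=n-k$. By (4),
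$$D_k(df_p)=D_j(M(p))=\frac{\|\wedge^jM(p)\|}{(t\det B)^{j/n}},$$
where $\|\cdot\|$ is the operator norm. Every minor of $M(p)$ is an affine function of $p$. So the numerator is convex, and the denominator is concave. The strict sublevel sets of $D_k(df)$ in $\{t>0\}$ are therefore open and convex.

Let $p\in T$, and let $k_1,\dots,k_m$ be the indices on which $F$ depends. By separation, there are affine functions $\ell_i$ with $\ell_i(p)=0$ such that
$$q\in T,\ \ \ell_i(q)\ge0\quad\Longrightarrow\quad D_{k_i}(df_q)\ge D_{k_i}(df_p).$$
(Take $\ell_i=0$ if the strict sublevel set is empty.) Let $q$ be an extreme point of $T\cap\{\ell_1=\dots=\ell_{m-1}=0\}$ at which $\ell_m$ is maximal. Then $q$ lies on a face of $T$ of dimension at most $m-1$, and $F(q)\ge F(p)$.

For the last assertion, recall that $H=D_1D_{n-1}$. ∎

How large can $H_f$ become on an edge? For $1\le s\le K<h$, put
$$g(K,h,s)=\frac{(s^2-1)(K-s)}{(h^2-s^2)(Kh-s)},\qquad N(K,h)=h^{3/2}\max_{1\le s\le K}g(K,h,s).$$
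The function $N$ is continuous, is nondecreasing in $K$, and vanishes for $K=1$. The identity
$$h^3g(K,h,s)=\frac{(s^2-1)(K-s)}{(1-s^2/h^2)(K-s/h)}\tag{6}$$
shows that, for $K>1$, $N(K,h)$ decreases strictly to $0$ as $h$ increases. So for $K_0\ge K_1\ge1$, the equation
$$N(K_0,h)\,N(K_1,h)=1\tag{7}$$
has at most one solution $h>K_0$. Let $\Phi(K_0,K_1)$ be this solution if it exists, and $K_0$ otherwise.

**4.2 Theorem.** *Let $f$ be a projective transformation of $\mathbb R^n$ and let $T$ be a polytope. List the values of $H_f$ at the vertices as $K_0\ge K_1\ge\cdots$. Then*
$$\max_TH_f\le\Phi(K_0,K_1).$$
*For every $n\ge3$ and all $K_0\ge K_1>1$, equality holds for some $f$ and some $n$-simplex $T$.*

The proof is given in the next section. The following corollary describes the size of the bound, and says exactly which values $K_0,K_1$ force the maximum to a vertex.

**4.3 Corollary.**

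(i) *$\Phi(K_0,K_1)\le\max\{K_0,(K_0K_1)^{2/3}\}$. Hence $\max_TH_f\le K_0^{4/3}$ in every dimension, and the maximum is attained at a vertex if $K_0\ge K_1^2$.*

(ii) *$\Phi(K,K)>K$ for all $K>1$. For $K_0>K_1$, one has $\Phi(K_0,K_1)=K_0$ if and only if $(K_0+1)\,N(K_1,K_0)\le2\sqrt{K_0}$.*

(iii) *$\Phi(K,K)/K^{4/3}\to(4/27)^{2/3}$ as $K\to\infty$.*

*Proof.* Let $1\le s<K$. As $h\downarrow K$, the expression (6) increases to
$$K^2\cdot\frac{s+1}{s+K}\cdot\frac{s-1}{K-s/K}\le K^2.$$
So $N(K,h)\le K^2h^{-3/2}$, and (7) gives (i).

The displayed limit is increasing in $s$. Letting $s\uparrow K$, we obtain
$$\lim_{h\downarrow K}N(K,h)=\frac{K+1}{2\sqrt K}>1.$$
Equation (7) has a solution exactly when the limit of its left side as $h\downarrow K_0$ exceeds $1$. This gives (ii).

For $h=cK^{4/3}$ and $s=rK$, the expression (6) equals $K^2(r^2(1-r)+o(1))$, uniformly in $r$. Hence $N(K,cK^{4/3})\to\frac4{27}c^{-3/2}$. Monotonicity in $h$ gives (iii). ∎

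**4.4 Remark.** Numerically, $\Phi(100,100)\approx152$. For a simple example that comes close, take $n=3$ and $B=\operatorname{diag}(36,1)$. Then $H_f<100$ at $(0,33,13)$ and at $(93,0,3)$, while $H_f\approx147$ at the point $(62,11,19/3)$ between them.

## 5 Interlacing polynomials and the sharp bound

A *rank-one segment* is an affine family $A(\theta)$, $0\le\theta\le1$, of invertible matrices with $\operatorname{rank}(A(1)-A(0))\le1$. By (4), we have $H_f(p)=H(M(p))$, and $M(p)$ runs through a rank-one segment as $p$ runs along an edge. The first lemma shows that symmetric segments are the worst case.

**5.1 Lemma.** *Let $A(\theta)$ be a rank-one segment and let $0<\theta_*<1$. There are a diagonal matrix $Z$ and a vector $u$ such that the matrices $Z(\theta)=Z+(\theta-\theta_*)uu^T$ are invertible and satisfy*
$$H(Z(\theta))\le H(A(\theta))\qquad(0\le\theta\le1),$$
*with equality at $\theta_*$.*

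*Proof.* After multiplication by fixed orthogonal matrices on both sides, $A(\theta)=Z+(\theta-\theta_*)ac^T$ with $Z$ diagonal. Changing the signs of some rows, we achieve $a_ic_i\ge0$ for all $i$. Put $u_i=\sqrt{a_ic_i}$.

By (1), the matrices $A(\theta)$ and $Z(\theta)$ have the same eigenvalues. Their moduli are the singular values of $Z(\theta)$, and they lie between the extreme singular values of $A(\theta)$. At $\theta_*$ the two matrices coincide. ∎

For fixed $h>1$, we will use the function
$$G(s)=\Big|\frac{h-s}{1-s}\Big|.$$
It is increasing on $(-\infty,1)$ and decreasing on $(1,h)$. It satisfies $G(h/s)=h/G(s)$ and, for $1<s<K<h$,
$$G(s)\,G(-s)\,G(s/K)=1/g(K,h,s).$$
Consequently, if $1<\alpha<K_0<h$, $1<\gamma<K_1<h$ and $\beta=h/\gamma$, then
$$\frac{G(\beta)\,G(-\beta)\,G(K_1\beta)}{G(\alpha)\,G(-\alpha)\,G(\alpha/K_0)}=h^3g(K_0,h,\alpha)\,g(K_1,h,\gamma).\tag{8}$$

**5.2 Lemma.** *Suppose that a rank-one segment satisfies $H(A(0))\le K_0$ and $H(A(1))\le K_1$, and that $H(A(\theta_*))=h>\max\{K_0,K_1\}$. Then $N(K_0,h)N(K_1,h)\ge1$.*

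*Proof.* By Lemma 5.1 and the monotonicity of $N$ in $K$, we may assume that $A(\theta)=Z(\theta)$, $K_0=H(Z(0))$ and $K_1=H(Z(1))$. Since $N$ is continuous, we may perturb $Z$ and $u$ so that $Z$ has distinct entries $z_1<\dots<z_n$ and all $u_i\neq0$.

By (1), the characteristic polynomial $P_\theta$ of $Z(\theta)$ is affine in $\theta$, and polynomials with different $\theta$ have no common root. So the roots $\alpha_i$ of $P_0$ and $\beta_i$ of $P_1$ satisfy
$$\alpha_1<z_1<\beta_1<\alpha_2<\dots<\alpha_n<z_n<\beta_n.$$
No eigenvalue changes sign along the segment, because $Z(\theta)$ is invertible.

Choose entries of $Z$ of largest and of smallest modulus. If their signs were opposite, the modulus of one of the corresponding eigenvalues of $Z(\theta)$ would increase with $\theta$ and the other would decrease. Their ratio would then be at least $h$ at one end, which is impossible. So they have the same sign.

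Replacing $Z(\theta)$ by $-Z(1-\theta)$ only exchanges $K_0$ and $K_1$, so we may take this sign to be positive. After scaling, $z_n=h$, and the smallest positive entry is $z_m=1$, where $m<n$.

Put $\alpha=K_0\alpha_m$ and $\beta=\beta_n/K_1$. Then $|\alpha_i|\le\alpha$ and $|\beta_i|\ge\beta$ for all $i$, and
$$1<h/K_1<\beta\le\beta_m<\alpha_n\le\alpha<K_0<h.\tag{9}$$
The polynomial $(1-\theta_*)P_0+\theta_*P_1$ vanishes at $1$ and at $h$. Therefore $P_0(h)/P_0(1)=P_1(h)/P_1(1)$, and taking moduli gives
$$\prod_{i=1}^n\frac{G(\beta_i)}{G(\alpha_i)}=1.$$
We estimate the factors using (9) and the monotonicity of $G$.

* For $i<m$, the intervals $[\alpha_i,\beta_i]$ are disjoint and lie in $[-\alpha,-\beta]$, where $G$ increases. The product of these factors is at most $G(-\beta)/G(-\alpha)$. This also holds if $m=1$, since $\beta<\alpha$.
* The factor with $i=m$ is at most $G(\beta)/G(\alpha/K_0)$.
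* For $m<i<n$, we have $1<\alpha_i<\beta_i<h$, so the factor is less than $1$.
* The factor with $i=n$ is at most $G(K_1\beta)/G(\alpha)$.

Hence the left side of (8) is at least $1$. By (9), $\alpha\in(1,K_0)$ and $\gamma=h/\beta\in(1,K_1)$. So (8) applies, and its right side is at most $N(K_0,h)N(K_1,h)$. ∎

*Proof of Theorem 4.2.* Suppose that $h=\max_TH_f>K_0$. By Theorem 4.1, this value is attained on an edge. The end values of that edge, suitably ordered, are at most $K_0$ and $K_1$. By Lemma 5.2, the left side of (7) is at least $1$ at $h$. Since it decreases continuously to $0$, we get $h\le\Phi(K_0,K_1)$.

It remains to show that the bound is attained. If $\Phi(K_0,K_1)=K_0$, any simplex with these two largest vertex values will do, and (5) provides one. So let $h=\Phi(K_0,K_1)>K_0$. By (7), there are $\alpha\in(1,K_0)$ and $\gamma\in(1,K_1)$ for which the right side of (8) equals $1$. That is,
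$$\frac{h^2(\alpha^2-1)(\gamma^2-1)}{(h^2-\alpha^2)(h^2-\gamma^2)}\cdot\frac{h(K_0-\alpha)(K_1-\gamma)}{(K_0h-\alpha)(K_1h-\gamma)}=1.$$
The second fraction is less than $1/h$. If $\alpha\gamma\le h$, then $h^2-\alpha^2\ge h^2(1-\gamma^{-2})$ and $h^2-\gamma^2\ge h^2(1-\alpha^{-2})$. The first fraction would then be at most $\alpha^2\gamma^2/h^2\le1$, a contradiction. Thus $\beta=h/\gamma<\alpha$, and
$$-\alpha<-\beta<0<\alpha/K_0<1<\beta<\alpha<h<K_1\beta.\tag{10}$$

Define
$$P_0(z)=(z^2-\alpha^2)(z-\alpha/K_0),\qquad P_1(z)=(z^2-\beta^2)(z-K_1\beta),$$
and $P_\theta=(1-\theta)P_0+\theta P_1$. By (10), $P_0(1)<0<P_1(1)$ and $P_1(h)<0<P_0(h)$. By (8), the negative numbers $P_0(h)/P_0(1)$ and $P_1(h)/P_1(1)$ are equal. So some $P_{\theta_*}$ with $0<\theta_*<1$ vanishes at both $1$ and $h$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the roots of $P_0$. By (10), the numbers $-P_1(\alpha_i)/P_0'(\alpha_i)$ are positive. Let $u_i$ be their square roots. By (1) and partial fractions,
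$$Z(\theta)=\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)+\theta uu^T$$
has characteristic polynomial $P_\theta$. It is invertible for $0\le\theta\le1$, since $P_0(0)$ and $P_1(0)$ are positive. For $n>3$, append the diagonal block $\alpha I_{n-3}$ and extend $u$ by zeros. In all cases,
$$H(Z(0))=K_0,\qquad H(Z(1))=K_1,\qquad H(Z(\theta_*))\ge h.$$

The restriction of $Z(\theta)$ to $u^\perp$ does not depend on $\theta$. Let $b_1\ge\dots\ge b_{n-1}$ be its singular values. Its singular value decomposition gives fixed orthogonal matrices $U,V$ with $UZ(\theta)V=M(p(\theta))$, where $p(\theta)$ is a segment. By invertibility this segment misses $t=0$, and we may assume that it lies in $t>0$. Let $f$ be the corresponding map (2).

The largest singular value of $Z(0)$ is $\alpha$, and the smallest of $Z(1)$ is $\beta$. Hence
$$L\le\alpha/\beta=\alpha\gamma/h<K_1.$$
By Theorem 3.2(i), the open set $\{t>0,\ H_f<K_1\}$ is nonempty. Choose $n-1$ points in it that span an $n$-simplex together with $p(0)$ and $p(1)$. The two largest vertex values of this simplex are $K_0$ and $K_1$. The maximum of $H_f$ on it is at least $h$, and so it equals $h$ by the upper bound. ∎

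## 6 The circumsphere preserving projective map

Two $n$-simplices are *discretely conformally equivalent* if their edge lengths are related by $\tilde\ell_{ij}=e^{(u_i+u_j)/2}\ell_{ij}$ for some real numbers $u_i$. This holds if and only if a Möbius transformation matches their vertices [7, Lemma 3.1]. Equivalently, some projective map matches the vertices and the circumspheres.

For triangles, the dilatation of this map at the vertices equals that of the affine map [1, Theorem 4.1]. In higher dimensions the vertex values are still equal to each other, but they cannot be bounded by the affine dilatation.

**6.1 Theorem.** *Let the non-affine projective map $f$ take an $n$-simplex $T$ and its circumsphere onto a simplex $\tilde T$ and its circumsphere. Let $R$ be the circumradius of $T$, and let $\delta$ be the distance from its circumcenter to the vanishing hyperplane.*

(i) *At every vertex, $H_f$ equals $K=\sqrt{(\delta+R)/(\delta-R)}$. It is smaller at all other points of $T$.*

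(ii) *If $n\ge3$, then for any numbers $1<\tau<K$ there are such $f$ and $T$ with vertex value $K$ for which the affine map with the same vertex images has linear dilatation $\tau$.*

*Proof.* By Theorem 3.3, we may assume that $B=I$ and that the circumsphere is the contour surface
$$1+|p|^2=(K+1/K)\,t$$
for some $K>1$. It meets the axis at $t=K$ and $t=1/K$, so $\delta\pm R=K^{\pm1}$. By (5), $H_f<K$ inside it. This proves (i).

For (ii), choose $n-1$ affinely independent points of this sphere with $t=1$ and $x_{n-1}=0$. Add the two points of the sphere with $t=\tau$ and $x_1=\dots=x_{n-2}=0$. These $n+1$ points span an $n$-simplex. At all of them, $f$ agrees with the affine map
$$(x,t)\mapsto\Big(x_1,\dots,x_{n-2},\ \frac{x_{n-1}}\tau,\ 1-\frac{t-1}\tau\Big),$$
whose linear dilatation is $\tau$. ∎

## 7 Projective maps of spherical and hyperbolic space

For $\kappa=1,0,-1$, let $X_\kappa\subset\mathbb R^{n+1}$ be the unit sphere, the hyperplane $p_0=1$, and the hyperboloid model of hyperbolic space, respectively. A polytope in $X_\kappa$ is cut out by a pointed cone generated by finitely many points of $X_\kappa$. A projective map is the map of rays induced by an invertible linear map.

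**7.1 Theorem.** *Let $f$ be a projective map from a polytope $T\subset X_\kappa$ into $X_{\tilde\kappa}$.*

(i) *Unless $\kappa=\tilde\kappa=1$, the maximum of $H_f$ is attained on an edge. If $\kappa=\tilde\kappa=1$, it is attained on a face of dimension at most two, but in general not on an edge.*

(ii) *Unless $\kappa=\tilde\kappa=0$, an upper bound for $H_f$ at the vertices of a simplex implies no upper bound on the simplex, even for $n=2$.*

*Proof.* The cotangent space of $X_\kappa$ at $p$ is the annihilator $p^\perp\subset(\mathbb R^{n+1})^*$, with the quadratic form
$$q(\xi)=\kappa\xi_0^2+\xi_1^2+\dots+\xi_n^2.$$
Transport the corresponding form of the target by the linear map, and call the result $\tilde q$. For $p\in T$, both forms are positive definite on $p^\perp$. We have $H_f(p)^2=\Lambda(p)/\lambda(p)$, where $\Lambda(p)$ and $\lambda(p)$ are the maximum and minimum of $\tilde q/q$ on $p^\perp\setminus\{0\}$.

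(i) Let $F$ be a face of least dimension that contains a maximum point $p$, and suppose that $\dim F\ge2$. Then $H_f$ is not constant, so $\Lambda=\Lambda(p)$ exceeds $\lambda=\lambda(p)$. Let these two values be attained at $\xi,\eta\in p^\perp$, respectively.

On $F\cap\{\xi=\eta=0\}$ we have $H_f\ge H_f(p)$. By the choice of $F$, this set misses the boundary of $F$, so it consists of $p$ alone. Hence $\dim F=2$, and $\xi,\eta$ are linearly independent on the linear span of $F$.

Choose $v$ in this span with $\xi(v)=1$ and $\eta(v)=0$. For small $|\varepsilon|$, the ray through $p+\varepsilon v$ meets $F$, and $\lambda(p+\varepsilon v)\le\lambda$. Since $p$ is a maximum point, $\Lambda(p+\varepsilon v)\le\Lambda$. So the form $r=\Lambda q-\tilde q$ is nonnegative on $(p+\varepsilon v)^\perp$.

This subspace contains $\zeta(p+\varepsilon v)\,\xi-\varepsilon\zeta$ for every covector $\zeta$. As $r(\xi)=0$, we get
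$$-2\varepsilon\,\zeta(p+\varepsilon v)\,r(\xi,\zeta)+\varepsilon^2r(\zeta)\ge0$$
for small $\varepsilon$ of either sign. The first-order term gives $\zeta(p)\,r(\xi,\zeta)=0$ for all $\zeta$. Hence $r(\xi,\cdot)=0$, and then $r\ge0$ everywhere. Exchanging the roles of $\xi$ and $\eta$ gives $\tilde q-\lambda q\ge0$ in the same way.

Thus $\lambda q\le\tilde q\le\Lambda q$ on the whole dual space, with $0<\lambda<\Lambda$. So $q$ and $\tilde q$ are positive semidefinite and have the same kernel. Either $\kappa=\tilde\kappa=1$, or $\kappa=\tilde\kappa=0$ and $f$ is affine. The second case is excluded because $H_f$ is not constant.

For $\kappa=\tilde\kappa=1$, take $\tilde q=2q+\xi_1^2-\xi_2^2$. Then $H_f^2\le3$, with equality exactly where $p_1=p_2=0$. The edges of a generic small simplex around such a point miss this set.

(ii) Passing to $f^{-1}$ if necessary, assume $\tilde\kappa\ne0$. A diagonal linear map gives
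$$\tilde q=\tilde\kappa\xi_0^2+a\xi_1^2+b(\xi_2^2+\dots+\xi_n^2),$$
and we choose $a,b>0$ with $a+\tilde\kappa/4=b(1+\kappa/4)$. On the rays through $(1,s,0,\dots,0)$, $|s|\le\frac12$, the eigenvalues of $\tilde q$ relative to $q$ on $p^\perp$ are
$$\frac{a+\tilde\kappa s^2}{1+\kappa s^2}>0\qquad\text{and}\qquad b.$$
So this segment is mapped into $X_{\tilde\kappa}$, and $H_f=1$ at its ends. At its midpoint, $H_f^2=\max\{a/b,b/a\}$. This tends to infinity as $a\to0$ if $\tilde\kappa=1$, and as $b\to0$ if $\tilde\kappa=-1$. Adding vertices close to one end turns the segment into a simplex whose vertex values are all as close to $1$ as we wish. ∎

## References

[1] S. Born, U. Bücking, B. Springborn. Quasiconformal dilatation of projective transformations and discrete conformal maps. arXiv:1505.01341.

[2] A. I. Bobenko, U. Pinkall, B. Springborn. Discrete conformal maps and ideal hyperbolic polyhedra. *Geom. Topol.* 19 (2015), 2155–2215.

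[3] F. W. Gehring, T. Iwaniec. The limit of mappings with finite distortion. *Ann. Acad. Sci. Fenn. Math.* 24 (1999), 253–264.

[4] S. M. Hashemi, G. J. Martin. The generic failure of lower-semicontinuity for the linear distortion functional. arXiv:2302.01446.

[5] R. A. Horn, C. R. Johnson. *Matrix Analysis*, 2nd edition. Cambridge University Press, 2013.

[6] T. Iwaniec. The failure of lower semicontinuity for the linear dilatation. *Bull. London Math. Soc.* 30 (1998), 55–61.

[7] U. Pinkall, B. Springborn. A discrete version of Liouville's theorem on conformal maps. arXiv:1911.00966.

[8] M. Šilhavý. Rotationally invariant rank 1 convex functions. *Appl. Math. Optim.* 44 (2001), 1–15.

[9] H. J. S. Smith. On the focal properties of homographic figures. *Proc. London Math. Soc.* 2 (1869), 196–248.

[10] P. J. Topalov, V. S. Matveev. Geodesic equivalence and integrability. arXiv:math/9911062.
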